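\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Gm}{\mathbb{G}_m}

\title{On Serre's injectivity question in types $A$, $B$ and $C$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

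\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a field of characteristic different from $2$, with all simple factors of type $A$, $B$ or $C$. Bhaskhar proved that a $G$-torsor with a zero-cycle of degree one is trivial, using Black's theorem on adjoint groups and the norm principle of Barquero and Merkurjev. We give a short proof which assumes neither result. Its main step is a polynomial identity, found by solving a linear system, whose constant term carries a similitude from an extension of odd degree down to the base field.
\end{abstract}

\section{Introduction}

Let $G$ be a connected linear algebraic group over a field $k$. Serre asked whether a $G$-torsor with a zero-cycle of degree one must have a rational point. In cohomological terms the problem reads as follows.

\begin{question}[Serre, \cite{SE}, p.~233]
Suppose that $L_1,\ldots,L_r$ are finite field extensions of $k$ whose degrees $d_1,\ldots,d_r$ have greatest common divisor $1$. Does the restriction map
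\[\HH^1(k,G)\to\prod_{i=1}^r\HH^1(L_i,G)\]
have trivial kernel?
\end{question}

For $\PGL_n$ this is a basic property of the Brauer group. For isometry groups it follows from the odd degree theorems of Springer and of Bayer-Fluckiger and Lenstra (\cite{BL}). Black (\cite{JB}) treated the absolutely simple classical groups which are simply connected or adjoint. Bhaskhar (\cite{Bh}, Thm 1.2) then obtained the theorem below, and our purpose is to prove it more simply.

\begin{theorem}[Bhaskhar]\label{main}
Let $G$ be a connected reductive group over a field $k$ with $\operatorname{char}k\neq2$. If every connected component of the Dynkin diagram of $G$ has type $A_n$, $B_n$ or $C_n$, then the answer to Serre's question for $G$ is yes.
\end{theorem}

The proof in \cite{Bh} lifts the problem to characteristic $0$, passes to a $z$-extension and compares it with two auxiliary groups. It then invokes Black's theorem and the norm principle of Barquero and Merkurjev (\cite{BM}), which carry most of the difficulty. Scavia (\cite{Sc}) has recently allowed factors of type $D_n$ coming from quadratic forms. For the other factors he relies on the same reductions and on \cite{BM}.

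We also use the adjoint case and a norm principle, but we prove both, by one computation. Let $(A,\sigma)$ be an algebra with involution, and suppose that $\sigma(g)ug=\lambda$, where $u\in A^*$, while $g$ and the scalar $\lambda$ are defined over an extension $L$ of degree $2m+1$. After scaling $g$, we can write it as a fraction $Q(\lambda)P(\lambda)^{-1}$, or more precisely solve $gP(\lambda)=Q(\lambda)$, with $P,Q\in A[t]$ of degree at most $m$ and $P$ monic. For reasons of degree,
\[t\,\sigma(P)P-\sigma(Q)\,u\,Q\]
is then the minimal polynomial of $\lambda$. So $h=Q(0)$ satisfies $\sigma(h)uh=\N_{L/k}(\lambda)$. This settles the adjoint groups of all three types and the norm principle in type $C$. Computing $\Nrd(h)$ gives the norm principle in type $A$, inner and outer forms together, and type $B$ needs only a classical induction. The theorem follows by corestriction in the centre of $G$. Apart from textbook material, we quote only Lang's theorem and a result of \cite{GLL} which makes the $L_i$ separable.

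The intermediate results are known, and it is the argument that we offer. The use of norm principles and of \cite{GLL} for this problem is taken from \cite{Bh}, and the envelopes of Section \ref{envelopes} are essentially those of \cite{BM}. The identity above is an explicit substitute for the transfer arguments behind \cite{BL} and Scharlau's norm principle (\cite{KMRT}, 12.21). Lemma \ref{unitary} is part of a theorem of Merkurjev (\cite{Me}), and our proof is a variant of the elementary one in \cite{BP} (see also \cite{Z}). Section \ref{typeB} is a version of the usual proof of Knebusch's norm principle (\cite{Lam}, VII.5.1). Black (\cite{JB2}) combines corestriction with a norm principle in a way similar to Section \ref{general}.

Section \ref{prelim} fixes the groups and proves two lemmata. Section \ref{norms} establishes the identity and the norm principles, and Section \ref{serre} deduces Theorem \ref{main}.

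\section{Preliminaries}\label{prelim}

The field $k$ has characteristic different from $2$. Cohomology is fppf cohomology, which agrees with Galois cohomology for smooth groups. The distinction matters only for the centres in Section \ref{general}.

\subsection{Reduction to separable extensions of an infinite field}

If $k$ is finite, then $\HH^1(k,G)$ is trivial by Lang's theorem (\cite{La}). For a nonempty smooth $k$-scheme of finite type, the greatest common divisor of the degrees of the closed points is unchanged if we count only points with separable residue field (\cite{GLL}, Thm 9.2). This applies to $G$-torsors. \emph{We therefore assume from now on that $k$ is infinite and that the $L_i/k$ are separable.}

\subsection{Adjoint groups and their envelopes}\label{envelopes}

Algebras with involution $(A,\sigma)$ over $k$ are central simple in the sense of (\cite{KMRT}, \S2), and $K$ denotes the centre of $A$. Either $K=k$, or $\sigma$ is unitary and $K$ is a quadratic \'etale $k$-algebra on which $\sigma$ induces the conjugation $w\mapsto\bar w$. We allow $K=k\times k$, which accounts for the inner forms of type $A$. For a commutative $k$-algebra $L$ we put $A_L=A\otimes_kL$ and extend $\sigma$ to it $L$-linearly.

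An adjoint semisimple $k$-group is a product of Weil restrictions $R_{E/k}(H)$, with $E/k$ finite separable and $H$ absolutely simple adjoint over $E$. Over any base field, which we again call $k$, such an $H$ of type $A$, $B$ or $C$ is the group $\Aut_K(A,\sigma)$ of $K$-automorphisms of an algebra with involution (\cite{KMRT}, \S23 and \S26). We attach to it an \emph{envelope} $\hat H$ and a homomorphism $\nu$, as follows.
\begin{itemize}
\item[$A_n$:] ($n\geq2$) The involution is unitary, $\hat H=\GU(A,\sigma)$ and $\nu(g)=(\sigma(g)g,\Nrd g)$.
\item[$B_n$:] Here $A=\End V$, and $\sigma$ is adjoint to a quadratic form $q$ of dimension $2n+1$, which we scale so that it represents $1$. Then $H=\SO(q)$, $\hat H$ is the even Clifford group $\Gamma^+(q)$, and $\nu:\hat H\to\Gm$ is the spinor norm.
\item[$C_n$:] ($n\geq1$, with $C_1=A_1$) The involution is symplectic, $\hat H=\GSp(A,\sigma)$ and $\nu(g)=\sigma(g)g$.
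\end{itemize}
In each case the centre of $\hat H$ is the quasi-trivial torus $R_{K/k}\Gm$, and the quotient by it is $H$. The image of $\nu$ is a torus, and the kernel of $\nu$ is the simply connected cover of $H$. We say that $\nu$ satisfies the \emph{norm principle} if
\[\N_{L/k}\big(\nu(\hat H(L))\big)\subseteq\nu(\hat H(k))\]
for all finite separable field extensions $L/k$.

\subsection{Lemmata}

\begin{lemma}\label{generic}
Let $L$ be an \'etale $k$-algebra of dimension $d$ and $A$ a finite-dimensional $k$-algebra. Given $\lambda\in L^*$ and $e_0,\ldots,e_{d-1}\in A_L^*$, there is $c\in L^*$ such that
\begin{itemize}
\item[(a)] $L=k[c^2\lambda]$, and
\item[(b)] $e_0,\,ce_1,\ldots,c^{d-1}e_{d-1}$ is a basis of the right $A$-module $A_L$.
\end{itemize}
\end{lemma}

\begin{proof}
Each condition on $c$, including invertibility, is the nonvanishing of a polynomial on the $k$-vector space $L$. Since $k$ is infinite, it suffices to see that these polynomials are nonzero. For this we may assume that $k$ is algebraically closed, so that $L=k^d$ and $c=(c_0,\ldots,c_{d-1})$.

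Condition (a) says that the $c_i^2\lambda_i$ are distinct, which can be arranged. Condition (b) says that the matrix $(c_i^{\,j}e_{ij})_{0\leq i,j<d}$ is invertible, where $e_{ij}\in A^*$ is the $i$-th component of $e_j$. Let $D_r$ be the determinant of its upper left $r\times r$ corner, viewed as a $k$-linear map of $A^r$, with $D_0=1$. The coefficient of $c_r^{\,r\dim A}$ in $D_{r+1}$ is $D_r\det(e_{rr})$. Hence $D_d\neq0$ by induction.
\end{proof}

\begin{lemma}\label{unitary}
Let $\sigma$ be unitary and let $w\in\Nrd(\GL_m(A))$. There is $v\in A$ with $\sigma(v)v=1$ and $\Nrd v=w/\bar w$.
\end{lemma}

\begin{proof}
Gaussian elimination over the division algebra underlying each simple factor of $A$ shows that $\Nrd(\GL_m(A))=\Nrd(A^*)$. So $w=\Nrd x$ with $x\in A^*$.

Call a unit $x$ \emph{good} if the $k$-linear endomorphism $b\mapsto xb+b\sigma(x)$ of the space of symmetric elements is bijective and the preimage of $1$ is a unit. This is a Zariski open condition on the $k$-vector space $A$. It holds for $x\in K^*$ with $x+\bar x=1$. As $k$ is infinite, every unit is a product of two good ones. The assertion is multiplicative in $w$, so we may assume that $x$ is good.

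Let $b$ be the preimage of $1$ and put $y=xb$. Then $y+\sigma(y)=1$, so $y$ commutes with $\sigma(y)$. Thus $v=y\sigma(y)^{-1}$ satisfies $\sigma(v)v=1$. Since $\Nrd b$ is fixed by conjugation, $\Nrd v=w/\bar w$.
\end{proof}

\section{Norm principles}\label{norms}

\subsection{Descent of similitudes in odd degree}

We write $\N$ for the norm maps $L\to k$ and $K\otimes_kL\to K$.

\begin{proposition}\label{key}
Let $(A,\sigma)$ be an algebra with involution over $k$ and $L$ an \'etale $k$-algebra of odd dimension. Let $u\in A^*$ and $g\in A_L^*$ satisfy $\sigma(g)ug=\lambda\in L^*$.
\begin{itemize}
\item[(i)] There is $h\in A^*$ with $\sigma(h)uh=\N(\lambda)$.
\item[(ii)] If $\sigma$ is unitary and $u=1$, we can also require that $\Nrd h=\N(\Nrd g)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\dim L=d=2m+1$. The case $m=0$ is trivial, so let $m\geq1$. We may replace $(g,\lambda)$ by $(cg,c^2\lambda)$ for $c\in L^*$, because if $h$ works for $cg$ then $\N(c)^{-1}h$ works for $g$. By Lemma \ref{generic}, applied to $e_{2i}=\lambda^i$ and $e_{2i+1}=\lambda^ig$, we may therefore assume that $L=k[\lambda]$ and that
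\begin{equation}\label{basis}
1,\ \lambda,\ \ldots,\ \lambda^m,\quad g,\ \lambda g,\ \ldots,\ \lambda^{m-1}g
\end{equation}
is a basis of the right $A$-module $A_L$. Expanding $\lambda^mg$ in this basis, we get $P,Q\in A[t]$ with
\[gP(\lambda)=Q(\lambda),\qquad P\text{ monic of degree }m,\qquad\deg Q\leq m.\]

(i) Let $p\in k[t]$ be the minimal polynomial of $\lambda$, so that $A_L=A[t]/(p)$. The polynomial $t\,\sigma(P)P-\sigma(Q)uQ$ is monic of degree $d$. It vanishes at $\lambda$, since $\sigma(g)ug=\lambda$. Hence
\begin{equation}\label{identity}
t\,\sigma(P)P-\sigma(Q)\,u\,Q=p .
\end{equation}
As $d$ is odd, $p(0)=-\N(\lambda)$. So $h=Q(0)$ satisfies $\sigma(h)uh=\N(\lambda)$, and in particular it is a unit.

(ii) We compute $\Nrd h$. Let $\ell:L\to k$ be the linear form with $\ell(\lambda^j)=0$ for $0\leq j<2m$ and $\ell(\lambda^{2m})=1$. As coordinates of $y=\sum_{j=0}^{2m}y_j\lambda^j\in L$ we use
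\[y_0,\ \ldots,\ y_m,\quad\ell(y),\ \ell(\lambda y),\ \ldots,\ \ell(\lambda^{m-1}y).\]
These are coordinates, because the last $m$ of them are obtained from $y_{2m},\ldots,y_{m+1}$ by a unitriangular substitution. Extend them $A$-linearly to $A_L$. For $x_1,\ldots,x_d\in A_L$, let $[x_1,\ldots,x_d]\in K$ be the reduced norm of the matrix in $M_d(A)$ whose columns are the coordinates of the $x_j$. This bracket is unchanged by even permutations, and by adding to one entry a right $A$-multiple of another. Moreover
\begin{equation}\label{mult}
[gx_1,\ldots,gx_d]=\N(\Nrd g)\,[x_1,\ldots,x_d].
\end{equation}
Indeed, once $L$ is split, left multiplication by $g$ is conjugate to the diagonal matrix of the components of $g$.

The coordinates of $1,\lambda,\ldots,\lambda^m$ are the first $m+1$ standard vectors. Thus for $x\in A_L$,
\[[1,\ldots,\lambda^m,\,x,\ldots,\lambda^{m-1}x]=\Nrd M(x),\qquad\text{where }M(x)=\big(\ell(\lambda^{i+j}x)\big)_{0\leq i,j<m}.\]
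Since (\ref{basis}) is a basis, $M(g)\in\GL_m(A)$. Put $w=\Nrd M(g)$. The entries of $M(x)$ depend only on $i+j$, so $M(\sigma(g))$ is the $\sigma$-conjugate transpose of $M(g)$. Its reduced norm is therefore $\bar w$. As $P$ is monic of degree $m$, this gives
\[[1,\ldots,\lambda^{m-1},\ P(\lambda),\ \sigma(g),\ldots,\lambda^{m-1}\sigma(g)]=\bar w.\]
Multiply all entries on the left by $g$. Using (\ref{mult}) and $g\sigma(g)=\lambda$, we find
\[\N(\Nrd g)\,\bar w=[g,\ldots,\lambda^{m-1}g,\ Q(\lambda),\ \lambda,\ldots,\lambda^m]=\Nrd(h)\,w.\]
For the last equality, reduce $Q(\lambda)$ to $Q(0)=h$ by means of $\lambda,\ldots,\lambda^m$, and take out the factor $\Nrd h$. Then move the first $m$ entries past the other $m+1$, which is an even permutation.

By Lemma \ref{unitary} there is $v$ with $\sigma(v)v=1$ and $\Nrd v=w/\bar w$. The element $hv$ has both required properties.
\end{proof}

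\subsection{Types $A_n$ and $C_n$}

\begin{proposition}\label{npAC}
In types $A_n$ and $C_n$, the map $\nu$ satisfies the norm principle.
\end{proposition}

\begin{proof}
Let $g\in\hat H(L)$. If $[L:k]$ is odd, apply Proposition \ref{key} with $u=1$. If it is even, apply the same proposition to the \'etale algebra $L\times k$ and the element $(g,1)$. In both cases we obtain $h\in\hat H(k)$ with $\nu(h)=\N_{L/k}(\nu(g))$.
\end{proof}

\subsection{Type $B_n$}\label{typeB}

\begin{proposition}[Knebusch]\label{npB}
In type $B_n$, the map $\nu$ satisfies the norm principle.
\end{proposition}

\begin{proof}
For a field $F/k$, let $\Sn(F)$ be the subgroup of $F^*$ generated by the nonzero values of $q_F$. Since $q$ represents $1$, this group contains the squares, and it equals $\nu(\hat H(F))$ by the Cartan--Dieudonn\'e theorem. If $q$ is isotropic then $\Sn(k)=k^*$, so assume that $q$ is anisotropic.

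For monic $f\in k[t]$, let $\rho(f)=(-1)^{\deg f}f(0)$ be the product of its roots. We claim that
\[t\,q(v)\equiv1\pmod f\ \text{ for some }v\in V[t]\quad\Longrightarrow\quad\rho(f)\in\Sn(k).\]
We induct on $\deg f$, the case $f=1$ being clear. Reducing $v$ modulo $f$, we may assume that $v$ is nonzero of degree $e<\deg f$. Let $a\neq0$ be the value of $q$ on its leading coefficient. Then
\[t\,q(v)-1=a\,f f_1,\]
with $f_1$ monic of degree $2e+1-\deg f<\deg f$. By induction, $\rho(f_1)\in\Sn(k)$. Since $ff_1$ has odd degree, setting $t=0$ gives $a\,\rho(f)\rho(f_1)=1$. The claim follows.

Now let $\lambda=q(x)\neq0$ with $x\in V\otimes_kL$. We must show that $\N_{L/k}(\lambda)\in\Sn(k)$. Scaling $x$ changes this norm by a square, so by Lemma \ref{generic}(a) we may assume that $L=k[\lambda]$. As $\lambda\,q(x/\lambda)=1$, the claim applies to the minimal polynomial $f$ of $\lambda$, for which $\rho(f)=\N_{L/k}(\lambda)$.
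\end{proof}

\section{Serre's question}\label{serre}

\subsection{Adjoint groups}

\begin{proposition}\label{adjoint}
Theorem \ref{main} holds for adjoint semisimple groups.
\end{proposition}

\begin{proof}
It suffices to treat one factor $R_{E/k}(H)$. By Shapiro's lemma, $\HH^1(F,R_{E/k}(H))=\HH^1(F\otimes_kE,H)$. The degrees over $E$ of the field factors of $L_i\otimes_kE$ add up to $d_i$. So, as $i$ varies, these degrees have greatest common divisor $1$. We may thus assume that $E=k$ and $H=\Aut_K(A,\sigma)$.

A class in $\HH^1(k,H)$ is given by a twisted form $(A',\sigma')$ of the $K$-algebra with involution $(A,\sigma)$. Suppose that it becomes trivial over every $L_i$. Then $[A']-[A]\in\Br(K)$ is killed by every $d_i$, so it is zero and we may take $A'=A$. The involutions $\sigma$ and $\sigma'$ have the same type, whence $\sigma'(x)=u^{-1}\sigma(x)u$ for some symmetric unit $u$ (\cite{KMRT}, 2.7 and 2.18).

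For a field $F/k$, the $K\otimes_kF$-automorphisms of $A_F$ are inner by the Skolem--Noether theorem. Conjugation by $g\in A_F^*$ is an isomorphism $(A_F,\sigma)\to(A_F,\sigma')$ exactly when $\sigma(g)ug$ is central. As this element is symmetric, the condition reads $\sigma(g)ug\in F^*$. Such a $g$ exists over every $L_i$, and one of the $d_i$ is odd. By Proposition \ref{key}(i) such a $g$ exists over $k$, so the class is trivial.
\end{proof}

\subsection{Reductive groups}\label{general}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the scheme-theoretic centre of $G$, and write $G^{ad}=G/Z=\prod_jR_{E_j/k}(H_j)$. Put $\hat G=\prod_jR_{E_j/k}(\hat H_j)$. The centre $S$ of $\hat G$ is a quasi-trivial torus and $\hat G/S=G^{ad}$. The maps $\nu$ of the factors define a surjection $\nu:\hat G\to T$ onto a torus, whose kernel is the simply connected cover $G^{sc}$ of $G^{ad}$. On the $j$-th factor, $\N_{L/k}$ is the product of the norms from the field factors of $L\otimes_kE_j$ down to $E_j$. Hence $\nu$ satisfies the norm principle, by Propositions \ref{npAC} and \ref{npB}.

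Let $\mu=S\cap G^{sc}$ be the centre of $G^{sc}$. The natural map $G^{sc}\to G$ sends $\mu$ into $Z$, and the sequence $1\to\mu\to S\to T\to1$ is exact. For every field $F/k$ we thus have a homomorphism
\[\varphi:T(F)\to\HH^1(F,\mu)\to\HH^1(F,Z).\]
It comes from maps of commutative group schemes, so $\Cor_{L/k}\circ\,\varphi=\varphi\circ\N_{L/k}$ for $L/k$ finite separable. Consider also the exact sequence of pointed sets
\[G^{ad}(F)\xrightarrow{\ \delta\ }\HH^1(F,Z)\to\HH^1(F,G)\to\HH^1(F,G^{ad}).\]

Let $x\in\hat G(F)$ have image $\bar x\in G^{ad}(F)$. Locally for the fppf topology, $x=sy$ with $s\in S$ and $y\in G^{sc}$. Here $s$ lifts $\nu(x)$ and $y$ lifts $\bar x$. Since $sy$ is defined over $F$, the $\mu$-valued cocycles of $s$ and $y$ are inverse to each other. Therefore $\delta(\bar x)=\varphi(\nu(x))^{-1}$. By Hilbert's Theorem 90 for $S$, the map $\hat G(F)\to G^{ad}(F)$ is surjective. We conclude that
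\begin{equation}\label{kernel}
\ker\big(\HH^1(F,Z)\to\HH^1(F,G)\big)=\varphi\big(\nu(\hat G(F))\big),
\end{equation}
which is a subgroup of $\HH^1(F,Z)$.

Now let $\xi\in\HH^1(k,G)$ be trivial over every $L_i$. Its image in $\HH^1(k,G^{ad})$ is trivial by Proposition \ref{adjoint}, so $\xi$ comes from some $z\in\HH^1(k,Z)$. By (\ref{kernel}), $z_{L_i}=\varphi(\nu(x_i))$ with $x_i\in\hat G(L_i)$. The norm principle gives
\[z^{d_i}=\Cor_{L_i/k}(z_{L_i})=\varphi\big(\N_{L_i/k}(\nu(x_i))\big)\in\varphi\big(\nu(\hat G(k))\big).\]
Since $\gcd_i(d_i)=1$, the class $z$ itself lies in this subgroup. By (\ref{kernel}) again, $\xi$ is trivial.
\end{proof}

\begin{remark}
The hypothesis on the characteristic was used only for factors of type $B_n$. If only types $A_n$ and $C_n$ occur, the proof is valid over every field.
\end{remark}

\end{document}
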